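\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cu}{\mathcal U}
\newcommand{\tr}{\mathsf T}

\begin{document}

\title[Group actions and additive categorification]{Group actions on cluster categories and the range of additive categorification}
\author{Claude}
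\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu has categorified the cluster algebra obtained by folding an ice quiver along a stable action of a finite group, assuming an invariant non-degenerate potential with certain finiteness properties. We show that stability alone suffices if the group may also act on the scalars. We then prove a numerical criterion for stability. It gives a categorification, with arbitrary geometric coefficients, for almost all skew-symmetrizable matrices of any given size and symmetrizer. Finally, we show that `almost all' cannot be replaced by `all': the exchange relations of an explicit matrix of size ten do not lift to any Krull--Schmidt extriangulated category, with or without a group action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1} is generated by variables which are produced from an integer matrix by iterated mutation. An additive categorification replaces these variables by rigid objects and the exchange relations by triangles. The first such construction, for acyclic quivers, is due to Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT}. Using the quivers with potential of Derksen--Weyman--Zelevinsky \cite{DWZ1,DWZ2}, Amiot \cite{Am} and Plamondon \cite{Pl1} extended it to all skew-symmetric matrices. In this generality, the reachable indecomposable objects correspond bijectively to the cluster variables \cite{CKLP}.

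Coefficients can be handled in two ways. Fu--Keller \cite{FK} and Plamondon \cite{Pl2} use a subcategory $\cu$ of the cluster category of the whole ice quiver. Wu \cite{Wu1} and Keller--Wu \cite{KW} use the Higgs category $\ch$, which is Frobenius extriangulated when the unfrozen part is Jacobi-finite.

For skew-symmetrizable matrices, one method is to fold a quiver along the action of a finite group $G$, following Dupont \cite{Du} and Demonet \cite{De1}. Wu \cite{Wu3} carried this out for Higgs categories. He needs three hypotheses:
\begin{itemize}
\item[(a)] the action is \emph{stable}, that is, it remains admissible under all orbit mutations;
\item[(b)] there is a $G$-invariant non-degenerate potential;
\item[(c)] this potential is Jacobi-finite on the unfrozen part, and the frozen projectives are functorially finite.
\end{itemize}
Condition (a) concerns the whole mutation class. It is known for acyclic quivers \cite{De1} and in many mutation-finite cases \cite{FST}.

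A second method uses species with potential \cite{De2,LZ,GL}. The strongest results here are those of Fei \cite{Fei}. He proves that a species over $\bC((t))$ has a non-degenerate potential if and only if it is `good', which is the form taken by (a) for cyclic Galois groups. He constructs cluster characters and bases from Jacobi-finite realizations. His tests for goodness require a reddening sequence or a finite mutation class. In particular, they cover the matrices built by mutations and triangular extensions.

Each method has known obstructions, but these need not apply to the other one. The matrices of \cite[Example 14.4]{LZ} have no global unfolding, yet they include matrices realized by species. Conversely, \cite{GL} gives a globally unfoldable matrix with no non-degenerate realization over a cyclic Galois extension.

We ask whether every skew-symmetrizable cluster algebra has an additive categorification, and we prove that \emph{almost all of them do, but not all}.

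Section~\ref{S2} collects the results that we use. In Section~\ref{S3}, we show that (b) can always be achieved by letting an extension of $G$ act semilinearly, and that linear actions are not enough. Moving the scalars is also the idea behind the Galois species of \cite{GL,Fei}.

Section~\ref{S4} deals with (a). For a skew-symmetrizable matrix $B=(b_{ij})$, put $n_{ij}=\gcd(b_{ij},b_{ji})$. Theorem~\ref{T:criterion} states that $B$ is the folding of a stable action of a cyclic group as soon as
\begin{equation}\label{E:crit}
n_{ij}\geq2\ \text{ for all } i\neq j,\qquad
n_{ik}n_{kj}\geq 2n_{ij}\ \text{ whenever } b_{ik},b_{kj},b_{ji}>0 .
\end{equation}
This condition involves the initial matrix only. Among the matrices of size $n$ with a given symmetrizer and all $n_{ij}\leq N$, it fails for a proportion $O_n(\log N/N)$. The proof starts from the notions of abundant quiver and ascent used by Warkentin \cite{Wa} and Fomin--Neville \cite{FN}. Its main ingredient is a set of inequalities for $c$-vectors.

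In Section~\ref{S5}, we prove the categorification theorem under hypothesis (a) alone, for any finite group and any geometric coefficients (Theorem~\ref{T:cat}). It includes a bijection between orbits of reachable objects and cluster variables. It holds in $\cu$ in general. It holds in the Higgs category whenever the unfrozen quiver has some Jacobi-finite potential, in particular under (c). Combined with Section~\ref{S4}, it categorifies almost all skew-symmetrizable cluster algebras (Corollary~\ref{C:almost}).

In Section~\ref{S6}, we give a matrix $B_0$ of size ten whose exchange relations cannot be lifted to exchange sequences in any Krull--Schmidt category (Theorem~\ref{T:nogo}). We assume no ground field, no Hom-finiteness and no Calabi--Yau property. We allow loops, and we allow a cluster variable to be represented by a decomposable object. It follows that the $g$-vector fan of $B_0$ is not a subfan of the $g$-fan of a finite-dimensional algebra. The matrix is glued from two six-vertex pieces modelled on Demonet's counterexample for group species \cite{De2}. We do not determine the least size of such a matrix, nor do we classify the matrices which have a categorification.

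\section{Preliminaries}\label{S2}

\subsection{Folding}
Quivers are finite and have no loops or $2$-cycles. We identify a quiver $Q$ with the skew-symmetric matrix $(q_{xy})$ such that there are $[q_{xy}]_+=\max(q_{xy},0)$ arrows $x\to y$. For sets of vertices $X$ and $Y$, we write $Q_{XY}$ for the corresponding submatrix. Inequalities between matrices are entrywise. An \emph{ice quiver} $(Q,F)$ is a quiver with a set $F$ of frozen vertices; no arrows are frozen. We write $\overline Q$ for the full subquiver on the unfrozen vertices.

An \emph{action} of a finite group $G$ on $(Q,F)$ is an action on the vertices which preserves $F$ and satisfies $q_{gx,gy}=q_{xy}$. Orbits are denoted by bold letters.

\begin{Def}[\cite{Du}]
The action is \emph{admissible} if $Q_{\bm{ij}}\geq0$ or $Q_{\bm{ij}}\leq0$ for every orbit $\bm i$ and every unfrozen orbit $\bm j$. In this case $Q_{\bm{jj}}=0$, so the mutations at the vertices of $\bm j$ commute. Their product is the \emph{orbit mutation} $\mu_{\bm j}$, and $G$ acts on $\mu_{\bm j}Q$. The action is \emph{stable} if it stays admissible under every sequence of orbit mutations. The \emph{folding} of an admissible action is the extended exchange matrix with entries
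\[
b_{\bm{ij}}=\sum_{x\in\bm i}q_{xy}\qquad(y\in\bm j,\ \bm j\text{ unfrozen}).
\]
\end{Def}

For a stable action, the folding of $\mu_{\bm j}Q$ is the mutation at $\bm j$ of the folding of $Q$, see \cite[Section 4.4]{FWZ}.

\begin{Lem}\label{L:coeff}
If a square matrix $B$ is the folding of a stable action, then so is every extended exchange matrix $\widetilde B$ with principal part $B$.
\end{Lem}
\begin{proof}
For each frozen row $f$, add a $G$-fixed frozen vertex $f$ with $q_{fy}=b_{f\bm j}$ for $y\in\bm j$. After any orbit mutations, $G$-invariance forces $q_{fy}$ to be constant on each orbit. Hence the action remains admissible.
\end{proof}

\subsection{Cluster categories and Higgs categories}
Let $W$ be a potential on $Q$ over $\bC$. Let $\Gamma=\bigoplus_x\Gamma_x$ be the completed Ginzburg dg algebra and $\cc$ the cluster category of $(Q,W)$. Following \cite{Pl1,Pl2}, let $\cu(Q,F,W)\subseteq\cc$ be the full subcategory of objects $X$ such that $X$ and $\Sigma X$ are cones of morphisms in $\add\Gamma$, the space $\Hom(\Gamma,\Sigma X)$ is finite-dimensional, and $\Hom(\Gamma_f,\Sigma X)=0$ for $f\in F$.

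The Higgs category $\ch(Q,F,W)$ is defined in a similar way from the relative Ginzburg dg algebra \cite{KW}, which we also denote by $\Gamma$. Let $\overline W$ be the restriction of $W$ to $\overline Q$. If $(\overline Q,\overline W)$ is Jacobi-finite, then $\ch$ is a stably $2$-Calabi--Yau Frobenius extriangulated category with cluster-tilting object $\Gamma$.

\begin{Thm}\label{T:known}
Let $W$ be non-degenerate. Let $\ce=\cu(Q,F,W)$ or, if $(\overline Q,\overline W)$ is Jacobi-finite, $\ce=\ch(Q,F,W)$. Each sequence of mutations at unfrozen vertices transforms $\Gamma$ into a basic rigid object $T=\bigoplus_xT_x$ of $\ce$, and the rings $\End(T_x)$ are local. If $Q'$ is the mutated quiver, the next mutation at $y$ is given by conflations
\[
T_y\to\bigoplus_xT_x^{[-q'_{xy}]_+}\to T'_y,\qquad
T'_y\to\bigoplus_xT_x^{[q'_{xy}]_+}\to T_y .
\]
There is a cluster character $CC$ on $\ce$ which sends $(T_x)_x$ to the corresponding cluster. It is injective on the isomorphism classes of the objects $T_x$ so obtained.
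\end{Thm}

For $\cu$, where a conflation means a triangle of $\cc$, see \cite{KY}, \cite[Theorem 4.1]{Pl1} and \cite[Corollary 3.5]{CKLP}. For $\ch$, see \cite{Wu2} and \cite[Theorems 1.1 and 1.2]{KW}. We count frozen variables among the cluster variables.

\subsection{$c$-vectors}
Let $\Omega=(\omega_{xy})$ be a quiver with vertex set $M$. To \emph{frame} it is to add a frozen vertex $x'$ and an arrow $x'\to x$ for each $x\in M$. Apply a sequence of mutations in $M$. The block $M\times M$ becomes $\Omega'$, and the block $M'\times M$ becomes the \emph{$C$-matrix} $C$, whose columns $c_y$ are the \emph{$c$-vectors}. By sign-coherence \cite{DWZ2}, each $y$ is either \emph{green} ($c_y\geq0$) or \emph{red} ($c_y\leq0$). Moreover, by \cite{NZ},
\begin{equation}\label{E:NZ}
\det C=\pm1,\qquad \Omega'=C^\tr\Omega C .
\end{equation}
Unit vectors are denoted by $\varepsilon_x$.

\section{Group actions on quivers with potential}\label{S3}

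Let $G$ act on $(Q,F)$. Numbering the arrows between any two vertices, we lift the action to arrows, and hence to paths. A pair $(g,\sigma)\in G\times\operatorname{Aut}(\bC)$ acts on the completed path algebra by the semilinear automorphism $\sum\lambda_pp\mapsto\sum\sigma(\lambda_p)\,g(p)$.

\begin{Prop}\label{P:potential}
There is a non-degenerate potential $W$ on $Q$ whose stabilizer $\widetilde G\subseteq G\times\operatorname{Aut}(\bC)$ surjects onto $G$. If $\overline Q$ has a Jacobi-finite potential, we may also require $(\overline Q,\overline W)$ to be Jacobi-finite.
\end{Prop}
\begin{proof}
Write $W=\sum t_cc$, where $c$ runs through the countably many cycles up to rotation. By \cite[Corollary 7.4]{DWZ1}, there are countably many non-zero polynomials in the $t_c$ whose non-vanishing implies non-degeneracy.

Suppose that some potential $W_0$ on $\overline Q$ has a Jacobian algebra of dimension $d<\infty$. In the completed path algebra of $\overline Q$, let $\mathfrak r$ be the arrow ideal and $J$ the Jacobian ideal of $\overline W$. The space $(J+\mathfrak r^{d+1})/\mathfrak r^{d+1}$ is the image of a matrix which depends polynomially on finitely many $t_c$. So there is a minor, non-zero at $W_0$, whose non-vanishing forces $J+\mathfrak r^{d+1}$ to have codimension at most $d$. In that case $\mathfrak r^s\subseteq J+\mathfrak r^{s+1}$ for some $s\leq d$, and so $\mathfrak r^s\subseteq J$ because $J$ is closed. We add this minor to our polynomials.

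Choose the $t_c$ algebraically independent over the countable field generated by the coefficients of all these polynomials. For $g\in G$, the permutation $t_c\mapsto t_{gc}$ extends to a permutation of a transcendence basis of $\bC$ over $\mathbb Q$, and then to an automorphism $\sigma$ of $\bC$. The pair $(g,\sigma)$ fixes $W$.
\end{proof}

The group $\widetilde G$ acts by dg ring automorphisms on both Ginzburg algebras. Transport of structure gives a strict action $X\mapsto{}^\gamma X$ on their derived categories by triangle automorphisms, with ${}^\gamma\Gamma_x\cong\Gamma_{gx}$ for $\gamma=(g,\sigma)$. It preserves dimensions and the set of frozen summands of $\Gamma$. Hence $\widetilde G$ acts on $\cu(Q,F,W)$ and on $\ch(Q,F,W)$.

\begin{Ex}
Proposition~\ref{P:potential} fails for the linear actions of \cite{Wu3}, even when the action is stable. Let $Q$ consist of paths $p\to q_i\to r$ for $i=1,2$ and $r\to a_s\to p$ for $s=1,2,3$. Let $\bZ/2$ exchange $q_1$ and $q_2$. This action is stable, since all other orbits are singletons.

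The quartic part of a potential is $\sum_sv_s\pi_s$, where $\pi_s$ is the path $r\to a_s\to p$ and $v_s$ lies in the plane spanned by the paths $p\to q_i\to r$. Any linear lift of the involution is non-scalar on this plane, so it has at most two eigenlines. If the potential is invariant, each $v_s$ lies on an eigenline, so two of them, say $v_1$ and $v_2$, are linearly dependent. After mutation at $q_1,q_2,a_1,a_2$, a $2$-cycle between $p$ and $r$ survives.
\end{Ex}

\section{Stable group actions}\label{S4}

\subsection{Doubly framed quivers}
Fix a quiver $\Omega$ on $M$ and a sequence of mutations in $M$. Add frozen vertices and arrows $x'\to x\to x''$ for all $x\in M$, and apply the sequence. Let $C$, $C^*$ and $\Delta$ be the resulting blocks $M'\times M$, $M\times M''$ and $M'\times M''$, viewed as $M\times M$ matrices. The transpose of $C^*$ is the $C$-matrix of the opposite quiver. Thus the rows of $C^*$ are non-zero and sign-coherent.

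\begin{Lem}\label{L:formulas}
Let $Q$ be a quiver on $A\sqcup M\sqcup Z$ with $Q_{MM}=\Omega$, $U=Q_{AM}\geq0$ and $V=Q_{MZ}\geq0$. The sequence transforms $Q$ into a quiver $Q'$ with $Q'_{AA}=Q_{AA}$, $Q'_{ZZ}=Q_{ZZ}$ and
\[
Q'_{AM}=UC,\qquad Q'_{MZ}=C^*V,\qquad Q'_{AZ}=Q_{AZ}+U\Delta V .
\]
\end{Lem}
\begin{proof}
We use induction on the length of the sequence. Mutation at $k$ negates row and column $k$, and adds $[q_{xk}]_+[q_{ky}]_+-[-q_{xk}]_+[-q_{ky}]_+$ to every other entry $q_{xy}$. By sign-coherence,
\[
[\pm(UC)_{ak}]_+=\sum_xU_{ax}[\pm C_{xk}]_+,\qquad
[\pm(C^*V)_{kz}]_+=\sum_y[\pm C^*_{ky}]_+V_{yz}.
\]
This gives the displayed formulas. All arrows between $k$ and $A$ point in the same direction, so $Q_{AA}$ does not change. The same holds for $Z$.
\end{proof}

\begin{Lem}\label{L:redgreen}
If $r$ is red and $y$ is green, then $\omega'_{ry}\geq c_r^\tr c_y$.
\end{Lem}
\begin{proof}
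Put $p=c_y$, $s=-c_r$ and $m=\omega'_{yr}$. We must show that $m\leq s^\tr p$. The vectors $p,s\geq0$ are linearly independent, so there are $i\neq j$ with $p_i>0$ and $s_j>0$.

Add to $\Omega$ a vertex $a$ and an arrow $a\to i$. Frame the enlarged quiver and apply the sequence. By Lemma~\ref{L:formulas}, the $c$-vector of $a$ is still $\varepsilon_a$, and there are $p_i$ arrows $a\to y$ and $s_i$ arrows $r\to a$. Now mutate at $a$. The $c$-vectors of $y$ and $r$ become $p+p_i\varepsilon_a$ and $-s$, and the entry at $(y,r)$ becomes $m'=m-p_is_i$.

If $m'\leq0$, we are done. Otherwise, mutate at $r$. The $c$-vector of $y$ becomes $p+p_i\varepsilon_a-m's$. Its $a$-coordinate is positive, so sign-coherence gives $p_j\geq m's_j\geq m'$. Therefore $m\leq p_is_i+p_js_j\leq s^\tr p$.
\end{proof}

Let $R$ and $Y$ be the sets of red and green vertices of $M$. Put $C_R=C_{MR}\leq0$ and $C_Y=C_{MY}\geq0$.

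\begin{Lem}\label{L:Delta}
\leavevmode
\begin{itemize}
\item[(1)] We have $\Delta\geq0$, $\ \Omega'_{RY}\geq C_R^\tr C_Y$ and $C^*_{RM}\geq C_R^\tr\Delta$.
\item[(2)] If $\Delta\neq0$, then $\Delta_{yy}\geq1$ for some $y$.
\item[(3)] If $\Delta=0$, then $C$ is a permutation matrix and $C^*=C^\tr$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Regard the vertices of $M''$ as unfrozen. The initial quiver on $M\sqcup M''$ and its $C$-matrix after the sequence are
\[
\begin{pmatrix}\Omega&I\\-I&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}C&\Delta\\0&I\end{pmatrix}.
\]
So every $y''$ is green and $\Delta\geq0$. The other two inequalities are Lemma~\ref{L:redgreen} for this quiver.

(2) Choose $y$ with $\Delta\varepsilon_y\neq0$. Add to $\Omega$ a vertex $z$ and an arrow $z\to y$, frame the result, and mutate at $z$. The arrows incident with $z$ or $z'$ are now $z'\to y\to z\to z'$. Apply the sequence. By Lemma~\ref{L:formulas} with $A=M'\cup\{z'\}$ and $Z=\{z\}$, the $c$-vector of $z$ becomes $\Delta\varepsilon_y+(\Delta_{yy}-1)\varepsilon_z$. It has a positive entry, so $\Delta_{yy}\geq1$.

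(3) Applying \eqref{E:NZ} to the quiver in (1), we get $C^*=C^\tr(I+\Omega\Delta)=C^\tr$. Then (1) gives $C_R^\tr\geq0$. So $R$ is empty and $C\geq0$. Let $C'$ be the $C$-matrix of $\Omega'$ for the reversed sequence. Lemma~\ref{L:formulas} with $U=C$ gives $CC'=I$, so no column of $C'$ is negative. Thus $C$ and its inverse are non-negative integer matrices, and $C$ is a permutation matrix.
\end{proof}

\subsection{Totally abundant quivers}
In this subsection, $G$ acts on a quiver $Q$ without frozen vertices. We write $\bm i\Rightarrow\bm j$ if $Q_{\bm{ij}}\geq0$ and some entry of $Q_{\bm{ij}}$ is at least $2$. By transitivity, every row and every column of $Q_{\bm{ij}}$ then contains such an entry.

\begin{Def}
The quiver $Q$ is \emph{abundant} if $Q_{\bm{ii}}=0$ for all $\bm i$, and $\bm i\Rightarrow\bm j$ or $\bm j\Rightarrow\bm i$ for all $\bm i\neq\bm j$. It is \emph{totally abundant} if it is abundant and remains so under every sequence of orbit mutations.
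\end{Def}

Total abundance implies stability. It passes to orbit mutations and to $G$-stable full subquivers.

\begin{Def}
A \emph{layering} of $Q$ with \emph{middle} $M$ is a partition $(A,M,Z)$ of the vertices into $G$-stable sets, with $M\neq\emptyset$, such that
\begin{itemize}
\item[(L1)] the full subquivers on $A$, on $M$ and on $Z$ are totally abundant;
\item[(L2)] $\bm a\Rightarrow\bm m$ for all orbits $\bm a\subseteq A$, $\bm m\subseteq M$, and $\bm m\Rightarrow\bm z$ for all orbits $\bm m\subseteq M$, $\bm z\subseteq Z$;
\item[(L3)] $Q_{AZ}\geq-\frac12Q_{A\bm m}Q_{\bm mZ}$ for every orbit $\bm m\subseteq M$.
\end{itemize}
\end{Def}

\begin{Prop}\label{P:layer}
If $Q$ is abundant and each orbit lies in the middle of some layering, then $Q$ is totally abundant.
\end{Prop}
\begin{proof}
We use induction on the number of orbits. The main step is the following claim, for quivers with the given number of orbits.

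\smallskip
\emph{Claim. Let $Q$ be abundant with a layering $(A,M,Z)$, and let $Q'$ be obtained from $Q$ by orbit mutations in $M$. Suppose that $Q'$ is not $G$-equivariantly isomorphic to $Q$. Then $Q'$ is abundant, and each non-empty set among $A$ and $Z$ is the middle of a layering of $Q'$.}
\smallskip

We use the notation of Lemma~\ref{L:formulas}. The matrices $C$, $C^*$ and $\Delta$ are $G$-invariant, so $R$ and $Y$ are unions of orbits. If $\Delta=0$, then Lemma~\ref{L:Delta}(3), Lemma~\ref{L:formulas} and \eqref{E:NZ} show that the permutation $C$ of $M$ gives an equivariant isomorphism $Q'\cong Q$. So $\Delta\neq0$. By Lemma~\ref{L:Delta}(2), there is an orbit $\bm m$ with $\Delta_{yy}\geq1$ for all $y\in\bm m$. Hence $U\Delta V\geq Q_{A\bm m}Q_{\bm mZ}$, and (L3) yields
\begin{equation}\label{E:AZ}
Q'_{AZ}\geq\tfrac12U\Delta V\geq\tfrac12Q_{A\bm m}Q_{\bm mZ}.
\end{equation}
It follows that $\bm a\Rightarrow\bm z$ in $Q'$ for all orbits $\bm a\subseteq A$ and $\bm z\subseteq Z$.

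Put $U_{\bm a}=Q_{\bm aM}$. Each column of $U_{\bm a}$ has an entry at least $2$, and $Q'_{\bm aM}=U_{\bm a}C$. So in $Q'$ we have $\bm r\Rightarrow\bm a$ for $\bm r\subseteq R$, and $\bm a\Rightarrow\bm y$ for $\bm y\subseteq Y$. In the same way, $Q'_{MZ}=C^*V$ shows that each orbit of $M$ is related by $\Rightarrow$ or $\Leftarrow$ to each orbit of $Z$. Together with (L1), this proves that $Q'$ is abundant.

Assume $A\neq\emptyset$. We show that $(R,A,Y\cup Z)$ is a layering of $Q'$. We have just checked (L2). The full subquiver of $Q$ on $M\cup Z$ has fewer orbits than $Q$. It has the layering $(\emptyset,M,Z)$ and, if $Z\neq\emptyset$, the layering $(M,Z,\emptyset)$. By induction it is totally abundant. Hence so are the full subquivers of $Q'$ on $R$ and on $Y\cup Z$. Since $Q'_{AA}=Q_{AA}$, we obtain (L1).

For (L3), note that $U_{\bm a}^\tr U_{\bm a}\geq4I$ and $-Q'_{R\bm a}=C_R^\tr U_{\bm a}^\tr\leq0$. By Lemma~\ref{L:Delta}(1) and \eqref{E:AZ},
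\begin{align*}
-Q'_{R\bm a}Q'_{\bm aY}&=C_R^\tr U_{\bm a}^\tr U_{\bm a}C_Y\leq4\,C_R^\tr C_Y\leq 2\,C_R^\tr C_Y\leq2\,Q'_{RY},\\
-Q'_{R\bm a}Q'_{\bm aZ}&\leq\tfrac12C_R^\tr U_{\bm a}^\tr U_{\bm a}\Delta V\leq2\,C_R^\tr\Delta V\leq2\,C^*_{RM}V=2\,Q'_{RZ}.
\end{align*}
This is (L3). The assertion about $Z$ follows by passing to the opposite quiver, for which $(Z,M,A)$ is a layering. The claim is proved.

\smallskip
Suppose now that the quiver $Q$ of the proposition is not totally abundant. Take a shortest sequence $\bm k_1,\dots,\bm k_\ell$ leading to a quiver which is not abundant, and put $Q^{(s)}=\mu_{\bm k_s}\cdots\mu_{\bm k_1}Q$. By minimality, no two of the $Q^{(s)}$ are equivariantly isomorphic. Let $s<\ell$ be maximal such that $\bm k_{s+1}$ lies in the middle $M$ of a layering of $Q^{(s)}$. This makes sense because $s=0$ qualifies. Let $t>s$ be maximal such that $\bm k_{s+1},\dots,\bm k_t\subseteq M$. By the claim, $Q^{(t)}$ is abundant, so $t<\ell$. Again by the claim, $\bm k_{t+1}$ lies in the middle of a layering of $Q^{(t)}$. This contradicts the choice of $s$.
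\end{proof}

\begin{Cor}\label{C:ascent}
Let $Q$ be abundant. Suppose that $Q_{\bm{ik}}Q_{\bm{kj}}\geq2\,Q_{\bm{ji}}^\tr$ whenever $\bm i\Rightarrow\bm k\Rightarrow\bm j\Rightarrow\bm i$. Then $Q$ is totally abundant.
\end{Cor}
\begin{proof}
The hypothesis passes to $G$-stable full subquivers, so by induction the proper ones are totally abundant. For an orbit $\bm k$, let $A$ be the union of the orbits $\bm i$ with $\bm i\Rightarrow\bm k$, and let $Z$ be the union of the orbits $\bm j$ with $\bm k\Rightarrow\bm j$. Then $(A,\bm k,Z)$ is a layering, and Proposition~\ref{P:layer} applies.
\end{proof}

\subsection{Application to skew-symmetrizable matrices}
Let $B$ be a skew-symmetrizable $n\times n$ matrix. Choose positive integers $e_i$ with $b_{ij}e_j=-b_{ji}e_i$; we call $(e_i)$ a \emph{symmetrizer}. Then
\begin{equation}\label{E:nu}
b_{ij}=\nu_{ij}\,\frac{e_i}{\gcd(e_i,e_j)}
\end{equation}
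for a unique skew-symmetric integer matrix $(\nu_{ij})$, and $|\nu_{ij}|=n_{ij}=\gcd(b_{ij},b_{ji})$. Conversely, every skew-symmetric integer matrix $(\nu_{ij})$ defines a matrix $B$ with symmetrizer $(e_i)$.

\begin{Thm}\label{T:criterion}
If $B$ satisfies \eqref{E:crit}, then every extended exchange matrix with principal part $B$ is the folding of a stable action of a cyclic group.
\end{Thm}
\begin{proof}
Let $Q$ have vertex set $\bigsqcup_i\bm i$, where $\bm i=\bZ/e_i$. For $x\in\bm i$ and $y\in\bm j$, put $q_{xy}=\nu_{ij}$ if $x\equiv y\bmod\gcd(e_i,e_j)$, and $q_{xy}=0$ otherwise. The group $\bZ/\operatorname{lcm}(e_1,\dots,e_n)$ acts by translation. By \eqref{E:nu}, the folding is $B$. The quiver is abundant since $n_{ij}\geq2$.

Let $\bm i\Rightarrow\bm k\Rightarrow\bm j\Rightarrow\bm i$, and let $x\in\bm i$ and $y\in\bm j$ satisfy $q_{yx}\neq0$. By the Chinese remainder theorem, $x$ and $y$ are residues of a common integer. Let $z\in\bm k$ be the residue of that integer. Then
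\[
(Q_{\bm{ik}}Q_{\bm{kj}})_{xy}\geq q_{xz}q_{zy}=n_{ik}n_{kj}\geq2n_{ij}=2q_{yx}.
\]
We conclude by Corollary~\ref{C:ascent} and Lemma~\ref{L:coeff}.
\end{proof}

\section{Categorification of almost all skew-symmetrizable cluster algebras}\label{S5}

Let a finite group $G$ act stably on $(Q,F)$, with folding $\widetilde B$. Let $u_x$ and $u_{\bm i}$ be the initial variables of the cluster algebras of $(Q,F)$ and of $\widetilde B$. Let $\pi$ be the homomorphism of Laurent polynomial rings with $\pi(u_x)=u_{Gx}$. As in \cite{De1,Wu3}, we use the cluster character $P=\pi\circ CC$. An object is \emph{$G$-reachable} if it is obtained from $\Gamma$ by orbit mutations.

\begin{Thm}\label{T:cat}
Choose $W$ and $\widetilde G$ as in Proposition~\ref{P:potential}. Let $\ce=\cu(Q,F,W)$ or, if $\overline Q$ has some Jacobi-finite potential, $\ce=\ch(Q,F,W)$.
\begin{itemize}
\item[(1)] Every $G$-reachable object $T$ satisfies ${}^\gamma T_x\cong T_{gx}$ for all $\gamma=(g,\sigma)\in\widetilde G$. Thus $G$ acts on the set $\mathcal X$ of isomorphism classes of indecomposable summands of $G$-reachable objects.
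\item[(2)] Let $T=\mu_{\bm k_\ell}\cdots\mu_{\bm k_1}\Gamma$, and let $(v_{\bm i})$ be the cluster of $\ca(\widetilde B)$ given by the same sequence. Then $P(T_x)=v_{Gx}$.
\item[(3)] The map $P$ induces a bijection from $\mathcal X/G$ to the set of cluster variables of $\ca(\widetilde B)$. It also induces a bijection from the isomorphism classes of $G$-reachable objects to the clusters.
\end{itemize}
\end{Thm}
\begin{proof}
Statements (1) and (2) hold for $\Gamma$. Assume them for $T$, with quiver $Q'$ and folding $\widetilde B'$, and mutate at $\bm k$. Put $\overline T=\bigoplus_{x\notin\bm k}T_x$. Since $Q'_{\bm{kk}}=0$, the first conflation of Theorem~\ref{T:known} shows that $T'_y$, for $y\in\bm k$, is the cone of a minimal left $\add\overline T$-approximation of $T_y$. The subcategory $\add\overline T$ is $\widetilde G$-stable, so ${}^\gamma T'_y\cong T'_{gy}$. By admissibility, $\sum_{x\in\bm i}[\pm q'_{xy}]_+=[\pm b'_{\bm{ik}}]_+$. Applying $\pi$ to the exchange relation at $y$, we obtain
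\[
v_{\bm k}\,P(T'_y)=\prod_{\bm i}v_{\bm i}^{[b'_{\bm{ik}}]_+}+\prod_{\bm i}v_{\bm i}^{[-b'_{\bm{ik}}]_+}.
\]
This proves (1) and (2), and the surjectivity in (3).

For injectivity, let $X\in\mathcal X$ satisfy $P(X)=P(T_y)=v_{Gy}$, with $T$ as in (2). By positivity \cite{LS}, $CC(X)$ is a Laurent polynomial $L$ in the variables $CC(T_x)$ with non-negative integer coefficients. Substituting $v_{Gx}$ for $CC(T_x)$ turns $L$ into $v_{Gy}$. The $v_{\bm i}$ are algebraically independent, so $L$ is a single Laurent monomial. A cluster variable which is a Laurent monomial in a cluster belongs to that cluster \cite[Lemma 3.7]{CKLP}. Hence $CC(X)=CC(T_x)$ for some $x$, and necessarily $x\in Gy$. Theorem~\ref{T:known} gives $X\cong T_x$. The assertion on clusters follows, since a $G$-reachable object is determined by the orbits of its summands.
\end{proof}

\begin{Cor}\label{C:almost}
If $B$ satisfies \eqref{E:crit}, then Theorem~\ref{T:cat} categorifies $\ca(\widetilde B)$ for every $\widetilde B$ with principal part $B$. Among the $n\times n$ matrices with a given symmetrizer and with all $n_{ij}\leq N$, the proportion satisfying \eqref{E:crit} is $1-O(\log N/N)$. The implied constant depends only on $n$.
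\end{Cor}
\begin{proof}
The first assertion follows from Theorem~\ref{T:criterion}. By \eqref{E:nu}, the matrices in question correspond to the integer points $(\nu_{ij})_{i<j}$ of $[-N,N]^{n(n-1)/2}$. If \eqref{E:crit} fails, then $|\nu_{ij}|\leq1$ or $|\nu_{ik}\nu_{kj}|<2N$ for some distinct indices. Only $O(N\log N)$ integer points $(a,b)$ of $[-N,N]^2$ satisfy $|ab|<2N$.
\end{proof}

\begin{Ex}
For every $\nu\geq2$, the matrix
\[
B=\nu\begin{pmatrix}0&3&-2\\-5&0&2\\5&-3&0\end{pmatrix},\qquad(e_1,e_2,e_3)=(6,10,15),
\]
satisfies \eqref{E:crit}. It is therefore the folding of a stable action of $\bZ/30$ on a quiver $Q$ with $31$ vertices. The three residues $0$ span an oriented triangle with $\nu$-fold arrows. For $\nu\geq4$, this triangle has no Jacobi-finite potential by Chang--Tang \cite[Theorem 1.3]{CT}. Hence $Q$ has none either, and hypothesis (c) of the introduction fails for every potential on $Q$.
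\end{Ex}

\section{A cluster algebra without additive categorification}\label{S6}

\subsection{Exchange systems}
We isolate the small part of a categorification that our argument needs. For an object $N$ of an additive category, $[N]$ denotes the ideal of morphisms which factor through $\add N$. For a sequence $w$ of indices, $(b^w_{ij})$ denotes the matrix obtained from $B$ by mutation along $w$.

\begin{Def}
An \emph{exchange system} of type $B$ in an additive category assigns objects $T^w_1,\dots,T^w_n$ to every sequence $w$ of pairwise distinct indices, subject to the following conditions.
\begin{itemize}
\item[(E1)] Each $T^w_i$ is a non-zero finite direct sum of objects with local endomorphism rings. For $i\neq j$, the objects $T^w_i$ and $T^w_j$ have no common non-zero summand.
\item[(E2)] If $k$ does not occur in $w$ and $w'=(w,k)$, then $T^{w'}_i=T^w_i$ for $i\neq k$, and there is an \emph{exchange sequence}
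\[
T^w_k\xrightarrow{\ f\ }E=\bigoplus_j(T^w_j)^{[-b^w_{jk}]_+}\xrightarrow{\ g\ }T^{w'}_k .
\]
Here $f$ is a weak kernel of $g$ and $g$ is a weak cokernel of $f$. Moreover, $f$ is a left and $g$ is a right approximation with respect to $\add\bigoplus_{j\neq k}T^w_j$.
\end{itemize}
\end{Def}

\begin{Lem}\label{L:sources}
\leavevmode
\begin{itemize}
\item[(1)] Let $\Lambda$ be a positive rational diagonal matrix such that $\Lambda^{-1}B\Lambda$ has integer entries. If $B$ has an exchange system, then so does $\Lambda^{-1}B\Lambda$.
\item[(2)] Let $\ce$ be an extriangulated category with rigid objects $T^w_1\oplus\dots\oplus T^w_n\oplus T_F$ whose summands satisfy \textup{(E1)}, except that $T_F$ may be zero. In the notation of \textup{(E2)}, suppose that $T_i^{w'}=T_i^w$ for $i\neq k$, and that there are conflations $T^w_k\to E\oplus E_F\to T^{w'}_k$ with $E_F\in\add T_F$. Then the $T_i^w$ form an exchange system in $\ce/[T_F]$.
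\end{itemize}
\end{Lem}
\begin{proof}
(1) We may assume that the entries $\lambda_i$ of $\Lambda$ are integers. Conjugation by $\Lambda$ commutes with mutation. Replace each $T^w_i$ by the sum of $\lambda_i$ copies of itself.

(2) Condition (E1) passes to the quotient. Let $(f,g)$ be one of the conflations. By rigidity, $f$ and $g$ are approximations with respect to all the other summands, including $T_F$. Suppose that $g\varphi=\beta\alpha$ factors through $\add T_F$. Then $\beta=g\beta'$ for some $\beta'$, and $\varphi-\beta'\alpha$ factors through $f$. So $f$ remains a weak kernel of $g$ in the quotient. The argument for $g$ is dual.
\end{proof}

Thus a cluster structure in the sense of \cite{BIRS} on rigid objects of a Krull--Schmidt triangulated or exact category gives an exchange system, whatever the coefficients. So does a categorification by orbit mutation as in \cite{De1,Wu3} or Theorem~\ref{T:cat}. Indeed, put $T_{\bm i}=\bigoplus_{x\in\bm i}T_x$ and add up the conflations over an orbit. This gives an exchange system of type $(b_{\bm{ij}}|\bm j|/|\bm i|)$, and Lemma~\ref{L:sources}(1) turns it into one of type $B$.

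\subsection{Bimodules of an exchange system}
Fix an exchange system, a sequence $w$, and an index $j$ not in $w$. We drop $w$ from the notation. Let $\theta\colon\End(T_j)\to D$ be a surjection onto a simple ring, with kernel $\mathfrak m$. By (E1), the ring $\End(T_j)$ is semiperfect. So $D$ is artinian and $\mathfrak m$ contains the radical. We shall often use that an endomorphism of one object of a family $(T_l^w)_l$ which factors through the others lies in the radical. For objects $N$ and $X$, put
\[
V_N(X)=\Hom(X,T_j)\big/\bigl(\mathfrak m\Hom(X,T_j)+[N](X,T_j)\bigr).
\]
This is a $D$--$\End(X)$-bimodule, contravariant in $X$.

Let $i\neq j$ be another index not in $w$. Write its exchange sequence as
\[
T_i\xrightarrow{\ f\ }E=T_j^b\oplus N\xrightarrow{\ g\ }T'_i,\qquad b=[-b_{ji}]_+ ,
\]
and let $f_1,\dots,f_b\colon T_i\to T_j$ be the components of $f$.

\begin{Lem}\label{L:bimodule}
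\leavevmode
\begin{itemize}
\item[(1)] The $f_s$ form a basis of the left $D$-module $V_N(T_i)$. Hence the formula $f_sh\equiv\sum_t\rho(h)_{st}f_t$ defines a ring homomorphism $\rho\colon\End(T_i)\to\Mat_b(D)$.
\item[(2)] Suppose that $c=b_{ij}>0$, and put $S=\{h\in\End(E)\mid hf\in f\End(T_i)\}$. There are $\eta_1,\dots,\eta_c\in\Hom(T_j,E)$ such that
\[
\Hom(T_j,E)=S\eta_1+\dots+S\eta_c+\bigl[\textstyle\bigoplus_{l\neq j}T_l\bigr](T_j,E).
\]
\item[(3)] In the situation of \textup{(2)}, the column space $D^b$ is generated by $c$ elements as a left module over $\rho(\End T_i)$. If $b=c=1$, then $\rho$ is surjective.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Since $f$ is a left approximation, composition with $f$ maps $\Hom(E,T_j)$ onto $\Hom(T_i,T_j)$, and $[N](E,T_j)$ onto $[N](T_i,T_j)$. A morphism in its kernel factors through $T'_i$, so its components $T_j\to T_j$ lie in $\mathfrak m$. Hence $f$ induces an isomorphism from $V_N(E)=D^b$ to $V_N(T_i)$.

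(2) After mutation at $i$, the exchange sequence of $j$ begins with a morphism $f'\colon T_j\to(T'_i)^c\oplus N'$, where $N'\in\add\bigoplus_{l\neq i,j}T_l$. Since $g$ is a right approximation, the components $T_j\to T'_i$ of $f'$ have the form $g\eta_s$. Let $\eta\colon T_j\to E$. Since $f'$ is a left approximation, we can write
\[
g\eta=\sum_s\gamma_sg\eta_s+\beta\alpha,\qquad\gamma_s\in\End(T'_i),\quad T_j\xrightarrow{\alpha}N'\xrightarrow{\beta}T'_i .
\]
Lifting through $g$, we have $\gamma_sg=gh_s$ and $\beta=g\beta'$. Then $gh_sf=0$, so $h_s\in S$. Finally, $\eta-\sum_sh_s\eta_s-\beta'\alpha$ is annihilated by $g$, so it factors through $T_i$.

(3) Applying $\theta$ to the components $T_j\to T_j$ gives a surjection $\Hom(T_j,E)\to D^b$ which kills the last summand in (2). An element $h\in S$ with $hf=fh'$ acts on $D^b$ as $\rho(h')$. This proves the first assertion. If $b=c=1$, let $D_1$ be the image of $\rho$. Then $D=D_1d$ for some $d$, so $1=d'd$ for some $d'$. As $D$ is artinian, $dd'=1$. Hence $D=Dd'=D_1dd'=D_1$.
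\end{proof}

\subsection{The matrix}
Let $\mathbf 1=(1,1,1)^\tr$. Consider the following matrix, in blocks indexed by $1$, $2$, $3$, $4$, $\{5,6,7\}$ and $\{8,9,10\}$:
\[
B_0=\begin{pmatrix}
0&2&0&0&-\mathbf 1^\tr&0\\
-1&0&1&0&0&-\mathbf 1^\tr\\
0&-2&0&2&\mathbf 1^\tr&0\\
0&0&-1&0&0&\mathbf 1^\tr\\
\mathbf 1&0&-\mathbf 1&0&0&0\\
0&\mathbf 1&0&-\mathbf 1&0&0
\end{pmatrix}.
\]
It has symmetrizer $(2,1,2,1,2,2,2,1,1,1)$. Its diagram consists of a path $1\to2\to3\to4$ with edges of weight two, three paths $3\to a\to1$, and three paths $4\to a\to2$.

Suppose that we are given an exchange system of type $B_0$, with initial objects $T_i$. The initial exchange sequences of $1$, $2$ and $3$ begin with morphisms
\[
T_1\xrightarrow{\ x\ }T_2,\qquad T_2\xrightarrow{\ y\ }T_3^2,\qquad T_3\longrightarrow T_4\oplus T_5\oplus T_6\oplus T_7 .
\]
Let $y_1,y_2$ be the components of $y$, and let $z\colon T_3\to T_4$ be the first component of the last morphism. The next lemma treats the two cases
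\[
(p,q,r,\Phi,N)=(1,2,3,\{5,6,7\},0)\quad\text{and}\quad(2,3,4,\{8,9,10\},T_5\oplus T_6\oplus T_7).
\]

\begin{Lem}\label{L:scalar}
Let $\End(T_r)\to D$ be any surjection onto a simple ring, and use it to form $V=V_N(T_p)$. Then $V$ has the $D$-basis $y_1x,y_2x$ in the first case and $zy_1,zy_2$ in the second. The image of $\End(T_p)$ in $\Mat_2(D)$ is conjugate to the ring $D\cdot I$ of scalar matrices.
\end{Lem}
\begin{proof}
Mutate at $q$, and then at the elements of a subset $\Psi\subseteq\Phi$ with $|\Psi|\leq2$. The mutation rule shows that the exchange sequence of $a\in\Psi$ has the form $T_a\xrightarrow{u}T_p\to T'_a$. After these mutations, we have $b_{pr}=-b_{rp}=2-|\Psi|$, and the exchange sequence of $p$ has middle term
\begin{equation}\label{E:middle}
T_r^{\,2-|\Psi|}\oplus N^2\oplus\bigoplus_{a\in\Psi}T'_a .
\end{equation}

For $\Psi=\emptyset$, Lemma~\ref{L:bimodule}(1) shows that $V$ is free of rank two. The left approximation $x$, respectively $y$, induces a surjection onto $V$ from $V_N(T_2)$, respectively $V_N(T_3^2)$. By Lemma~\ref{L:bimodule}(1) for the initial objects, the source is also free of rank two. Comparing lengths, we see that the surjection is bijective. This gives the stated bases.

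For $a\in\Phi$, let $L_a\subseteq V$ be the image of $[T'_a](T_p,T_r)$. It is a sub-bimodule. We check that it does not depend on the mutations in $\Phi$ which precede $a$. By (E2), the right $\End(T_p)$-module $[T'_a](T_p,T_r)$ is generated by the morphisms $\varphi$ with $\varphi u=0$. If another choice gives $\tilde u$ in place of $u$, then $\tilde u=\alpha u$ and $u=\beta\tilde u$ for some $\alpha,\beta\in\End(T_p)$. The endomorphism $1-\beta\alpha$ factors through $T'_a$, so it lies in the radical. The same is true of $1-\alpha\beta$. Hence $\alpha$ is invertible, and $\tilde u$ gives the same module as $u$.

By Lemma~\ref{L:bimodule}(1) and \eqref{E:middle}, the module $V/\sum_{a\in\Psi}L_a$ is free of rank $2-|\Psi|$. Comparing lengths, we get $V=L_a\oplus L_{a'}$ for all $a\neq a'$. Write $\Phi=\{a,a',a''\}$. Then $L_{a'}\cong V/L_a\cong L_{a''}$, and so $V\cong(V/L_a)^2$ as a bimodule. Finally, apply Lemma~\ref{L:bimodule}(3) to $(i,j)=(p,r)$ and $w=(q,a)$. It shows that $\End(T_p)$ acts on $V/L_a\cong D$ through a surjection onto $D$.
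\end{proof}

\begin{Thm}\label{T:nogo}
There is no exchange system of type $B_0$ in any additive category.
\end{Thm}
\begin{proof}
Suppose that there is one. We construct a quotient $K$ of $\End(T_2)$ and compute its centre in two incompatible ways.

Choose a surjection from $\End(T_4)$ onto a simple ring $D'$. Lemma~\ref{L:bimodule}(1) for $(i,j)=(3,4)$ gives a homomorphism $\tau\colon\End(T_3)\to D'$ with $zh\equiv\tau(h)z$. Let $D_0$ be its image. Choose a surjection $\psi\colon D_0\to D$ onto a simple ring, and let $\kappa$ be the centre of $D$. We use $\theta=\psi\tau\colon\End(T_3)\to D$ in the first case of Lemma~\ref{L:scalar}, and $\End(T_4)\to D'$ in the second.

For $h\in\End(T_2)$, choose $\tilde h\in\Mat_2(\End T_3)$ with $yh=\tilde hy$. Then $h$ acts on the basis $zy_1,zy_2$ by the matrix $\tau(\tilde h)$. It acts on the basis $y_1,y_2$ of $V_0(T_2)$ by $\rho(h)=\theta(\tilde h)$. Let $K'\subseteq\Mat_2(D_0)$ and $K\subseteq\Mat_2(D)$ be the rings formed by these matrices, so that $K=\psi(K')$.

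By the second case of Lemma~\ref{L:scalar}, the ring $K'$ is conjugate in $\Mat_2(D')$ to $D'\cdot I$. So $K'$ is simple, and its centre consists of scalar matrices $\lambda I$ with $\lambda\in D_0$ central in $D'$. It follows that $\psi\colon K'\to K$ is an isomorphism, and that
\begin{equation}\label{E:centre}
\text{the centre of $K$ is contained in }\kappa\cdot I .
\end{equation}

Now put $S=\{h\in\End(T_2)\mid hx\in x\End(T_1)\}$. If $hx=xh'$, then $h'$ acts on the basis $y_1x,y_2x$ by $\rho(h)$. Every $h'\in\End(T_1)$ occurs in this way, because $x$ is a left approximation. By the first case of Lemma~\ref{L:scalar}, the subring $\rho(S)$ of $K$ is conjugate to $D\cdot I$. Lemma~\ref{L:bimodule} gives two further facts.
\begin{itemize}
\item[(i)] The column space $D^2$ is a cyclic left $K$-module. This is part (3) for $(i,j)=(2,3)$, since $b_{23}=1$.
\item[(ii)] The left $\rho(S)$-module $K$ is generated by two elements. This is part (2) for $(i,j)=(1,2)$, since $b_{12}=2$, once we know that $\rho$ kills every $h$ which factors through $\add\bigoplus_{l\neq2}T_l$. Such an $h$ has the form $h_1y$, so we may take $\tilde h=yh_1$. The entries of this matrix factor through $T_2$, and so $\theta(\tilde h)=0$.
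\end{itemize}

Statements \eqref{E:centre}, (i) and (ii) are invariant under conjugation in $\Mat_2(D)$. We may therefore assume that $\rho(S)=D\cdot I$. Then $K$ is a subring of $D\otimes_\kappa\Mat_2(\kappa)$ containing $D$. Since $D$ is simple with centre $\kappa$, every $D$-sub-bimodule of this tensor product has the form $D\otimes_\kappa H$ for a subspace $H$. So $K=D\otimes_\kappa H$ for a unital subalgebra $H$ of $\Mat_2(\kappa)$.

We compare lengths over $D$. By (ii) we have $\dim H\leq2$, and by (i) we have $\dim H\neq1$. Thus $H$ has dimension two, and so it is commutative. It is then central in $K$, which contradicts \eqref{E:centre}.
\end{proof}

\begin{Cor}
\leavevmode
\begin{itemize}
\item[(1)] Let $\widetilde B$ have principal part $B_0$. The exchange relations of $\ca(\widetilde B)$ do not lift to exchange conflations of rigid objects in any Krull--Schmidt extriangulated category, either directly or through orbit mutation for a finite group.
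\item[(2)] There is no finite-dimensional algebra $A$, with indecomposable projectives $P_1,\dots,P_{10}$, whose $g$-fan contains the $g$-vector fan of $B_0$ as a subfan, where $[P_i]$ is identified with $\varepsilon_i$.
\end{itemize}
\end{Cor}
\begin{proof}
Part (1) follows from Theorem~\ref{T:nogo}, Lemma~\ref{L:sources} and the discussion after that lemma.

Suppose that $A$ is an algebra as in (2). The $g$-vectors $g^w_i$ of $B_0$ are then the classes of the indecomposable summands $T^w_i$ of two-term silting complexes. Two-term presilting complexes are determined by their classes, and two basic two-term silting complexes which differ in one summand are related by a mutation \cite{AIR,DIJ}.

Let $w'=(w,k)$ be as in (E2). Then $T^w_k=P_k$, and $\Hom(P_k,\Sigma T^{w'}_k)=0$. The non-split mutation triangle must therefore have the form $T^w_k\to E\to T^{w'}_k\to\Sigma T_k^w$. The $k$-th $c$-vector at $w$ has $k$-th entry $1$, so it is non-negative by sign-coherence \cite{GHKK}. The recursion for $g$-vectors \cite[Section 6]{FZ4} now gives
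\[
[E]=g^w_k+g^{w'}_k=\sum_j[-b^w_{jk}]_+\,g^w_j .
\]
So $E$ is as in (E2). By Lemma~\ref{L:sources}(2), we obtain an exchange system in $K^b(\operatorname{proj}A)$, contrary to Theorem~\ref{T:nogo}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).
\bibitem{BMRRT} A.~B. Buan, B.~R. Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).
\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G. Plamondon, \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. 149 (2013).
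\bibitem{CT} W.~Chang and Q.~Tang, \emph{Obstructions to Jacobi-finiteness of quivers with potentials}, arXiv:2609.11200.
\bibitem{De1} L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).
\bibitem{De2} L.~Demonet, \emph{Mutations of group species with potentials and their representations. Applications to cluster algebras}, arXiv:1003.5078.
\bibitem{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem{DWZ1} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).
\bibitem{DWZ2} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010).
\bibitem{Du} G.~Dupont, \emph{An approach to non-simply laced cluster algebras}, J. Algebra 320 (2008).
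\bibitem{Fei} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.
\bibitem{FST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012).
\bibitem{FN} S.~Fomin and S.~Neville, \emph{Long mutation cycles}, arXiv:2304.11505.
\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky, \emph{Introduction to cluster algebras. Chapters 4--5}, arXiv:1707.07190.
\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem{FK} C.~Fu and B.~Keller, \emph{On cluster algebras with coefficients and 2-Calabi--Yau categories}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{GL} J.~Geuenich and D.~Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2, Part I: one choice of weights}, arXiv:1507.04304.
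\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{KW} B.~Keller and Y.~Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, arXiv:2307.12279, revised November 2026.
\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem{LZ} D.~Labardini-Fragoso and A.~Zelevinsky, \emph{Strongly primitive species with potentials I: Mutations}, arXiv:1306.3495.
\bibitem{LS} K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015).
\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem{Pl1} P.-G. Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. 227 (2011).
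\bibitem{Pl2} P.-G. Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. 147 (2011).
\bibitem{Wa} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, TU Chemnitz, 2014.
\bibitem{Wu1} Y.~Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023).
\bibitem{Wu2} Y.~Wu, \emph{Categorification of ice quiver mutation}, Math. Z. 304 (2023).
\bibitem{Wu3} Y.~Wu, \emph{Group actions on relative cluster categories and Higgs categories}, arXiv:2502.10670.
\end{thebibliography}

\end{document}
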